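\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\d{\delta}
\def\D{\Delta}
\def\DD{\mathcal D}
\def\U{\mathbb U}
\def\G{\mathcal G}
\def\PP{\mathcal P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\UU{\mathcal U}
\def\W{\mathcal W}
\def\g{\mathfrak g}
\def\la{\langle}
\def\ra{\rangle}
\def\red{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}

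\title[Logarithmic equations over non-closed fields]{Logarithmic differential equations and generalized strongly normal extensions over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on S\'anchez showed that generalized strongly normal extensions come from logarithmic equations on relative D-groups when the base field is differentially closed for the parametric derivations. For regular extensions with algebraically closed constants, we replace this hypothesis by a largeness condition and show that the only obstruction is then a finite abelian group defined by Brauer classes. In Pillay's finite-dimensional theory and in Landesman's theory no largeness is needed and the obstruction vanishes. In general neither can be disregarded: some extensions come from no logarithmic equation on any relative D-group.
\end{abstract}

\maketitle

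\section*{Introduction}

Kolchin proved in \cite[Chap. VI]{Ko} that a strongly normal extension of $K$ with connected Galois group $G$ is generated by a solution of a logarithmic differential equation on $G$, provided that $H^1(K,G)$ is trivial. In the Picard-Vessiot theory this proviso is never felt, because the equation is allowed to live on $GL_n$, where every $G$-torsor becomes trivial.

Pillay \cite{Pi,Pi2} obtained the corresponding statement for his finite-dimensional generalized strongly normal extensions, using algebraic D-groups and assuming $K$ algebraically closed. Le\'on S\'anchez \cite{LS} carried the theory to infinite dimension. He splits the derivations as $\DD\cup\D$ and works with relative D-groups w.r.t. $\DD/\D$. His main theorem \cite[Theorem 5.11]{LS} says that if $\D$ bounds the differential type of $X$ and $K$ is $\D$-closed, then each $X$-strongly normal extension of $K$ is the Galois extension of a logarithmic equation on a connected relative D-group.

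The closest work to ours is the recent paper of Le\'on S\'anchez and Meretzky \cite{LM}. Over any $K$, they show that a regular generalized strongly normal extension comes from an equation on a \emph{torsor}, and that it comes from a logarithmic equation \emph{on its own Galois group} exactly when this torsor is trivial. That condition already fails for some Picard-Vessiot extensions. So it does not tell us which extensions come from a logarithmic equation on \emph{some} relative D-group, which is the conclusion of \cite[Theorem 5.11]{LS}. We call such extensions \emph{logarithmic}.

Suppose that the constants of $K$ are algebraically closed and that $L/K$ is a regular generalized strongly normal extension. We prove the following.
\begin{enumerate}
\item If $L/K$ has finite transcendence degree, or is one of Landesman's extensions \cite{La}, then it is logarithmic, with no further assumption on $K$ (Corollaries \ref{findim} and \ref{landesman}). This covers the whole ordinary theory.
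\item In general there is a finite abelian group $\Ob_\D(L/K)$ which is trivial whenever $L$ is logarithmic w.r.t. $\DD/\D$. The converse holds if $K$ is \emph{$\D$-large} (Theorem \ref{main}). This condition is empty for $\D=\emptyset$, and it holds if $(K,\D)$ is differentially large in the sense of \cite{LT}. The theorem of \cite{LS} is a special case.
\item The obstruction can be nontrivial over a $\D$-large field, and ``$\D$-large'' cannot be replaced by ``algebraically closed''. In both cases we find extensions which are not logarithmic for any choice of $\DD$ and $\D$ (Examples \ref{brauer} and \ref{heat}).
\end{enumerate}
The definitions in \cite{LM} are more permissive than those in \cite{LS}. With them the obstruction disappears (Proposition \ref{weak}), while Example \ref{heat} persists. We do not give an exact criterion for arbitrary extensions of fields that are not $\D$-large.

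The problem is to find a substitute for $GL_n$. We must enlarge the Galois group so as to kill the torsor, while keeping its differential type bounded and adding no new points in the differential closure. Our main tool is a version of Ado's theorem for definable groups in which the representation is internal to the group and the constants. Several ingredients are borrowed. The Brauer classes are those of Tits \cite{Ti}. The action on polynomial maps comes from the classical proofs of Ado's theorem, and gluing a torus along a finite central subgroup is a standard device in Galois cohomology. Lifting rational points through prolongations follows \cite{LP2,LT}.

Section 1 collects preliminaries, and Section 2 defines the obstruction. The Ado-type theorem occupies Section 3. The main results are proved in Section 4, and Section 5 contains the examples.

\section{Preliminaries on definable groups and their envelopes}

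We use the terminology of \cite{LS}. Thus $(\U,\Pi)\models DCF_{0,m}$ is sufficiently saturated, $K<\U$ is a small $\Pi$-field with $\Pi$-closure $\bar K$, and $\DD\cup\D$ is a basis of $\operatorname{span}_{K^\Pi}\Pi$ with $\DD\neq\emptyset$. We put $C=\U^\Pi$ and identify algebraic groups with their $\U$-points.

A $K$-definable set $X$ is \emph{$\D$-bounded} if $K\la x\ra_\Pi$ is finitely $\D$-generated over $K$ for all $x\in X$. It is \emph{$K$-full} if $X(\bar K)=X(K)$. For instance, $C$ is $K$-full when $K^\Pi$ is algebraically closed. A definable set is \emph{$X$-internal} if it is the image of a definable subset of some $X^n$ under a definable map, with any parameters.

\begin{fact}[\cite{Pi3}; see \cite{PPR} for several derivations]\label{embed}
Every connected $K$-definable group embeds, $K$-definably and with Zariski dense image, in an algebraic group over $K$. We call the latter an \emph{envelope}.
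\end{fact}

\begin{fact}[\cite{Ca1}; \cite{Ko2}, Chap. VIII]\label{lie}
Definable subgroups of $\U^n$ are defined by linear homogeneous differential equations, and definable homomorphisms between them are linear differential operators. A definable subgroup $\G$ of an algebraic group $G$ has a definable Lie ring $\Lie\G\subseteq\Lie G$ of the same $\Pi$-type. Its formation commutes with intersections and with images under algebraic homomorphisms. If $\G$ is connected, then $\G\subseteq\G'$ if and only if $\Lie\G\subseteq\Lie\G'$. If $G$ is unipotent, then $\Lie\G=\log\G$, and every definable Lie subring of $\Lie G$ arises in this way.
\end{fact}

\begin{fact}[\cite{Ca2}, Theorems 15 and 19]\label{cassidy}
A Zariski dense definable subgroup of a connected semisimple group $S$ has the form $\kappa(\prod_i S_i(F_i))$. Here the $S_i$ are simply connected simple Chevalley groups, $\kappa:\prod_iS_i\to S$ is an isogeny, and each $F_i$ is the field of constants of a subspace of $\operatorname{span}_\U\Pi$.
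\end{fact}

Applying this to $SL_2(F)$ and comparing traces, we see that every definable subfield $F$ of $\U$ is such a field of constants. So these fields are algebraically closed and satisfy the ascending chain condition.

\begin{lemma}\label{env}
Let $\G$ be a Zariski dense definable subgroup of an algebraic group $G$.
\begin{enumerate}
\item $\G$ is connected if and only if $G$ is.
\item If $G$ is commutative, then $\G$ contains every torsion point of $G$.
\item If $G$ is connected and an algebraic homomorphism $f:G\to G'$ is injective on $\G$, then $\ker f$ is unipotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nabla_k:G\to\tau_kG$ be the $k$-th prolongation map, and let $G_k$ be the Zariski closure of $\nabla_k\G$. The projection $\tau_kG\to G$ has unipotent kernel and maps $G_k$ onto $G$. Also $\G=\{g:\nabla_kg\in G_k\text{ for all }k\}$.

(1) If $G$ is connected then so are all the $G_k$. A definable subgroup of finite index in $\G$ then has the same groups $G_k$, so it equals $\G$. The converse is clear.

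(2) The kernels of $G_k\to G$ and $\tau_kG\to G$ are uniquely divisible. So a torsion point $t$ has a torsion lift to $G_k$, and this lift must be $\nabla_kt$.

(3) Let $G'_k$ be the groups attached to $f(\G)$. For some $k$, a generic $g\in\G$ is a rational function of $\nabla_kf(g)$. Hence $G_k\to G$ factors through $G_k\to G_k'$, giving a surjective homomorphism $h:G'_k\to G$. Since $f\circ h$ is the projection, $\ker f$ is the image under $h$ of a unipotent group.
\end{proof}

Let $\G$ be connected, with envelope $G$. Let $U$ be the unipotent radical of the largest connected affine subgroup of $G$. We put $\G^\red=G/U$ and let $\pi:\G\to\G^\red$ be the natural map. Two envelopes are dominated by the closure of the diagonal copy of $\G$ in their product. So, by (3), the pair $(\G^\red,\pi)$ does not depend on the envelope.

\begin{lemma}\label{descent}
Let $X$ be $K$-definable and $K$-full.
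\begin{enumerate}
\item Every $\bar K$-definable subset of $X^n$ is $K$-definable. In particular, $\bar K$-definable maps between $K$-full sets are $K$-definable.
\item Every $X$-internal $\bar K$-definable set is in $\bar K$-definable bijection with a $K$-full $K$-definable set contained in $\dcl(K\cup X)$. This set is $\D$-bounded if $X$ is.
\item A definable field has at most one definable embedding in $\U$. An $X$-internal $\bar K$-definable subfield of $\U$ is $K$-definable and $K$-full, and it is $\D$-bounded if $X$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By stable embeddedness the subset is definable over $K$ and a tuple from $X$. As $\bar K\prec\U$, the tuple can be taken in $X(\bar K)=X(K)$.

(2) The map witnessing internality can be taken over $\bar K$. By (1), its domain and the equivalence relation given by its fibres are $K$-definable. Now eliminate imaginaries. For boundedness see \cite[Lemma 1.9]{LS}.

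(3) Let $\phi\neq\psi$ be definable embeddings of $F$. The additive group $(\phi,\psi)(F)$ spans $\U^2$, so it is Zariski dense. Then $(\phi,\psi)(F^\times)$ is dense in $\mathbb G_m^2$ and the first projection is injective on it, contrary to Lemma \ref{env}(3). For the second claim, (2) gives a $K$-definable, $K$-full copy of the field. Its embedding in $\U$ is unique, hence $K$-definable.
\end{proof}

By Kolchin's theorem \cite[Chap. VII, \S3]{Ko2}, the $K$-definable torsors of an algebraic group $G$ over $K$ are classified by the Galois cohomology set $H^1(K,G)$. So a $K$-definable right $\G$-torsor $\PP$ and a $K$-definable homomorphism $\rho:\G\to G$ give a class $\rho_*\PP\in H^1(K,G)$. This class is trivial if and only if there is a $K$-definable map $j:\PP\to G$ with $j(xg)=j(x)\rho(g)$. Unipotent groups have trivial $H^1$, so \emph{the class of $\PP$ in an envelope is trivial if and only if $\pi_*\PP$ is trivial}. We use the basic exact sequences of \cite{Se} without comment.

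\section{The Brauer obstruction}

In this section and in Section 4 we assume, unless stated otherwise:
\begin{itemize}
\item[$(\dagger)$] $K^\Pi$ is algebraically closed, $L=K\la c\ra_\Pi$ is a generalized strongly normal extension in which $K$ is relatively algebraically closed, and its Galois group $\G$ is $\D$-bounded.
\end{itemize}
By \cite[Theorem 2.5]{LS} and its proof, $\G$ is connected, $K$-definable and $K$-full, and $\PP=tp(c/K)^\U$ is a $K$-definable right $\G$-torsor. A suitable $\D$ always exists \cite[Remarks 1.8 and 2.2]{LS}.

A connected algebraic group is the product of its centre and its largest connected affine subgroup \cite{Ro}. So $\G^\red=SZ$, where $Z$ is the centre and the derived group $S$ is semisimple. The group $\pi\G\cap S$ contains all commutators of $\pi\G$, so it is dense in $S$. Fact \ref{cassidy} gives, over $\bar K$, an isogeny
$$\kappa:\tilde S=\prod_iS_i\to S\qquad\text{with}\qquad\pi\G\cap S=\kappa\Big(\prod_iS_i(F_i)\Big).$$
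Let $\mu=\prod_i\mu_i$ be the centre of $\tilde S$, so that $\G^\red/Z=\tilde S/\mu$. The image of $\prod_iS_i(F_i)$ in $\tilde S/\mu$ is its own normalizer. Hence
\begin{equation}\label{structure}
\pi\G=\kappa\Big(\prod_iS_i(F_i)\Big)\cdot\mathcal Z,\qquad\text{where }\mathcal Z=\pi\G\cap Z.
\end{equation}
As $\mathcal Z\supseteq\kappa(\mu)=S\cap Z$, the group $\mathcal Z$ is dense in $Z$. Root subgroups show that each $F_i$ is $\G$-internal. So far this applies to any connected definable group. Since $\G$ is $K$-full and $\D$-bounded, Lemma \ref{descent} shows that the $F_i$ are $K$-definable, $K$-full and $\D$-bounded. It also shows that $\kappa$ is $K$-definable on $\prod_iS_i(F_i)$, so $\kappa$ is defined over $K$.

Let $\xi\in H^1(K,\tilde S/\mu)$ be the image of $\pi_*\PP$, with boundary $\partial\xi\in H^2(K,\mu)$. For a character $\chi$ of $\mu$ put
$$\beta(\chi)=\chi_*\partial\xi\in\Br(K).$$
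If $V$ is a representation of $\tilde S$ over $K$ on which $\mu$ acts by $\chi$, then $\beta(\chi)=0$ if and only if $\xi$ has trivial image in $H^1(K,PGL(V))$.

\begin{definition}
A character $\chi$ of $\mu$ is \emph{admissible} if $\beta(\chi)=0$ and some $K$-definable, $K$-full, $\D$-bounded subfield of $\U$ contains every $F_i$ for which $\chi|_{\mu_i}\neq1$. Let $\mu_0$ be the common kernel of the admissible characters. The \emph{obstruction} is the finite abelian group
$$\Ob_\D(L/K)=\kappa(\mu_0).$$
\end{definition}

We only use whether this group is trivial. By Theorem \ref{kill} below, that does not depend on the choice of $\kappa$.

\begin{lemma}\label{vanish}
$\Ob_\D(L/K)$ is trivial in each of the following cases.
\begin{enumerate}
\item $\Br(K)=0$.
\item All the $F_i$ lie in one $K$-definable, $K$-full, $\D$-bounded field.
\item $S$ is the direct product of its simple factors; for instance, $\G$ is solvable.
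\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), every character supported on a single $\mu_i$ is admissible, so $\mu_0=1$.

We claim that $\beta(\chi)=0$ whenever $\chi$ is trivial on $\ker\kappa$. Since $\xi$ lifts to $\G^\red$, the class $\kappa_*\partial\xi$ vanishes in $H^2(K,Z)$. The quotient of $Z(K^{\rm alg})$ by its torsion subgroup $Z_{\rm tor}$ is uniquely divisible, so the class already vanishes in $H^2(K,Z_{\rm tor})$. By Lemma \ref{env}(2), $Z_{\rm tor}\subseteq\pi\G$, so its points are $K$-rational. Now $\chi$ descends to $\kappa(\mu)$ and extends to a homomorphism from $Z_{\rm tor}$ to the roots of unity. These lie in $K$, so the extension is Galois equivariant. The claim follows.

In case (2), every character trivial on $\ker\kappa$ is therefore admissible. In case (3), each such character is a product of such characters supported on single factors, and these are admissible. In both cases $\mu_0\subseteq\ker\kappa$.
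\end{proof}

\section{Definable rings and an Ado-type theorem}

For a finite set $E\subset\U$ and a definable subgroup $Y$ of a $\U$-vector space, write $EY=\sum_{e\in E}eY$. This group is $Y$-internal. By the descending chain condition, every subset of $\U^n$ lies in a smallest definable subgroup, its \emph{definable hull}. The definable hull of a subring, or of a Lie subring, is again one.

\begin{lemma}\label{ring}
Let $A$ be a finite-dimensional $\U$-algebra, and let $\A$ be a definable unital subring which spans $A$.
\begin{enumerate}
\item If $A$ is semisimple, then some isomorphism $A\cong\prod_\lambda M_{n_\lambda}(\U)$ takes $\A$ onto $\prod_\lambda M_{n_\lambda}(F_\lambda)$, for definable subfields $F_\lambda$ of $\U$.
\item Suppose $A=A_s\oplus J$, with $A_s$ a semisimple subalgebra and $J$ a nilpotent ideal. Then the projection $\A_s$ of $\A$ to $A_s$ lies in $E\A$ for some finite $E$.
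\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nilpotent ideal of $\A$ spans a nilpotent ideal of $A$, so $\A$ is semiprime. Its principal left ideals are definable, so they satisfy the descending chain condition. Such a ring is semisimple \cite[Theorem 10.24]{Lam}. Thus $\A=\prod M_{n_\lambda}(F_\lambda)$ for definable division rings $F_\lambda$, and these are fields by superstability \cite{Po}. The same matrix units give $A=\prod M_{n_\lambda}(A_\lambda)$, where $A_\lambda$ is spanned by $F_\lambda$. So $A_\lambda\cong\U^k$ for some $k$. The $k$ projections restrict to distinct embeddings of $F_\lambda$, whence $k=1$ by Lemma \ref{descent}(3).

(2) For a finite set $x\subset J$, let $\A_x$ be the definable hull of the ring generated by $\A\cup x$. Choose a finite $E_0\ni1$ with $x\subset E_0\A$, and let $J^n=0$. Every nonzero product involves fewer than $n$ factors from $x$. So $\A_x\subseteq E_0^n\A$, where $E_0^n$ is the set of $n$-fold products.

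The definable rings $\A_x\cap\A_s$ form a directed family with union $\A_s$. Write $\A_s=\prod M_{n_\lambda}(F_\lambda)$ by (1). For large $x$ the ring $\A_x\cap\A_s$ contains the matrix units, so it equals $\prod M_{n_\lambda}(F_{\lambda,x})$ for definable subrings $F_{\lambda,x}\subseteq F_\lambda$. These are $\omega$-stable domains, hence fields. By the ascending chain condition on definable subfields, $\A_s\subseteq\A_x$ for some $x$.
\end{proof}

For the rest of this section $\G$ is any connected $\bar K$-definable group, and \emph{internal} means $(\G\times C)$-internal. Let $G$ be an envelope, $Z$ its centre, and $U\rtimes R$ a Levi decomposition of its largest connected affine subgroup. Put $M=RZ$, so that $G=UM$.

Note that $U\cap M\subseteq Z$. Indeed, if $u=rz\in U$ then $[u,M]\subseteq U\cap R=1$. So $r$ is central in $R$, and $\Ad u=\Ad r$ is both unipotent and semisimple.

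The constructions below are canonical once $G$, $R$, two linear projections and some matrix units are chosen. We make these choices over $\bar K$, so the resulting groups and maps are defined over $\bar K$.

\begin{lemma}\label{split}
There is an internal definable subgroup $\UU$ of $U$, normalized by $\G$, such that $\G\subseteq\UU M$.
\end{lemma}
\begin{proof}
Put $V=\Lie G$, $\mathfrak z=\Lie Z$ and $\g=\Lie\G$. By \eqref{structure}, the image of $\g$ in $\Lie(\tilde S/\mu)$ is the internal Lie ring $\mathfrak s=\bigoplus_i(\Lie S_i)(F_i)$.

\smallskip
\noindent\emph{Step 1: $\mathfrak d=\g\cap[V,V]$ is internal.}
As $\mathfrak s$ is perfect, $\mathfrak d$ maps onto it. The kernel lies in $\g\cap\Lie U=\log(\G\cap U)$, so it is internal. Each summand of $\mathfrak s$ has an $F_i$-basis of conjugates of root vectors, and the $S_i(F_i)$-orbit of such a vector contains its nonzero $F_i$-multiples. Lift these bases to $v_1,\dots,v_n\in\mathfrak d$. Then $\mathfrak d$ is the sum of the kernel and the internal sets $\Ad(\G)v_j\cup\{0\}$.

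\smallskip
\noindent\emph{Step 2: there is an internal $\Ad\G$-stable Lie ring $\g_1$ with $\g_1+\mathfrak z=\g+\mathfrak z$.}
Let $r:V\to V$ be a linear projection with kernel $\mathfrak z$. Choose $g_1,\dots,g_k\in\G$ whose common fixed space in $V$ is $\mathfrak z$. For $v\in\g$, the vector $r(v)$ is determined by the vectors $(\Ad g_j-1)v\in\mathfrak d$. So $\g_1=r(\g)+\mathfrak d$ is internal. It has the required properties, since $[\g_1,\g_1]\subseteq\mathfrak d$ and $(\Ad g-1)\g_1\subseteq\mathfrak d$ for all $g\in\G$.

\smallskip
\noindent\emph{Step 3: the action of the Levi factor.}
Let $A$ and $A_s$ be the spans of $\Ad G$ and $\Ad M=\Ad R$ in $\End V$. Then $A_s$ is semisimple and $A=A_s\oplus J$, where $J$ is the nilpotent ideal generated by $\Ad U-1$. The definable ring $\A=\{a\in A:a\g_1\subseteq\g_1\}$ contains $\Ad\G$, so it spans $A$.

Put $\M_0=M\cap UZ\G$ and $\mathfrak m=\Lie\M_0$. Each element of $\Ad\M_0$ is congruent modulo $J$ to an element of $\Ad\G$, so $\Ad\M_0\subseteq\A_s$. Let $\mathfrak w$ be the definable hull of $\Ad(\M_0)\g_1$. By Lemma \ref{ring}(2), $\mathfrak w\subseteq E\g_1$ for some finite $E\ni1$. The definable additive group $\{a\in\End V:a\mathfrak w\subseteq\mathfrak w\}$ contains $\Ad\M_0$, hence also its tangent space $\ad\mathfrak m$.

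\smallskip
\noindent\emph{Step 4: construction of $\UU$.}
Choose an $M$-equivariant projection $p:V\to V$ with kernel $\Lie M$ and image in $\Lie U$. Then
$$(1-p)(\g+\mathfrak z)\subseteq\Lie M\cap(\Lie U+\mathfrak z+\g)\subseteq\mathfrak m.$$
The group $(1-p)^{-1}\mathfrak m$ is definable and $\M_0$-stable, so it contains $\mathfrak w$. Thus the internal group $\mathfrak v=p\mathfrak w$ lies in $\mathfrak w+\mathfrak m$.

The group $\mathfrak s'=\mathfrak m\cap\Lie[R,R]$ contains $[\mathfrak m,\mathfrak m]$. It embeds in $\mathfrak s$, so it is internal. Let $\mathfrak w_k$ be the additive group generated by brackets of at most $k$ elements of $\mathfrak w$. It is stable under $\ad\mathfrak m$ and lies in $E^k\g_1$. By induction, a bracket of $k\geq2$ elements of $\mathfrak v$ lies in $\mathfrak w_k+\mathfrak s'$.

Since $\Lie U$ is nilpotent, the Lie ring generated by $\mathfrak v$ lies in $\mathfrak v+E^k\g_1+\mathfrak s'$ for a single $k$. Its definable hull $\mathfrak u$ is therefore an internal $\M_0$-stable Lie subring of $\Lie U$. Put $\UU=\exp\mathfrak u$. The Lie ring of the group $\UU\M_0$ contains $p\g=p\g_1$ and $(1-p)\g$, so it contains $\g$. By Fact \ref{lie}, $\G\subseteq\UU\M_0$. In particular $\G$ normalizes $\UU$.
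\end{proof}

\begin{theorem}\label{ado}
There are a connected internal group $\G^\flat$ and a definable homomorphism $\psi:\G\to\G^\flat$, injective on $\ker\pi$, such that
$$(\G^\flat)^\red=\prod_\lambda GL_{n_\lambda}\times T_0,$$
where $T_0$ is the Zariski closure of the image of a central subgroup of $\G^\flat$. The image of $\G^\flat$ in $\prod_\lambda GL_{n_\lambda}$ is $\prod_\lambda GL_{n_\lambda}(F_\lambda)$, for internal subfields $F_\lambda$ of $\U$.
\end{theorem}
\begin{proof}
We may assume that $\ker\pi=\G\cap U$ is nontrivial. Take $\UU$ as in Lemma \ref{split}. After multiplying it by $\G\cap U$, we may assume that it contains $\G\cap U$. Put $\M=\UU\G\cap M$ and $\mathcal N=\UU\cap M$. These groups are internal, $\mathcal N$ is central in $G$, and $\UU\G=\UU\M$. Let $U_1$, $M_1$, $N$ be the Zariski closures of $\UU$, $\M$, $\mathcal N$.

The algebraic group $U_1\rtimes M_1$ acts on regular maps $f:U_1\to\Lie U_1$ by
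$$(\rho(u,h)f)(x)=f(h^{-1}xuh).$$
The translates of $\log$ span a finite-dimensional space $W$. Since $(\rho(u,1)\log)(1)=\log u$, the group $U_1$ acts faithfully on $W$. The definable group
$$\W=\{f\in W:f(\UU)\subseteq\log\UU\}$$
is stable under $\UU\rtimes\M$ and contains $\log$, so it spans $W$. Evaluation at suitable finitely many points of $\UU$ embeds $\W$ in a power of $\log\UU$, so $\W$ is internal.

Let $\B$ be the ring of all $b\in\End W$ which preserve $\W$ and commute with $\rho(N,1)$. It contains $\rho(\UU\rtimes\M)$. It is internal, as it embeds in $\W^{\dim W}$. Let $B$ be its span. By Lemma \ref{ring}(1), the image of $\B$ in the quotient of $B$ by its radical has the form $\prod M_{n_\lambda}(F_\lambda)\subseteq\prod M_{n_\lambda}(\U)$, and the $F_\lambda$ are internal. It follows that $\B^\times=\B\cap B^\times$. This group is dense in $B^\times$ and maps onto $\prod GL_{n_\lambda}(F_\lambda)$.

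Let $\mathcal T$ and $T$ be the images of $\M$ and $M_1$ in the commutative group $M/[R,R]$, under the map $h\mapsto\bar h$. The group $M_1$ maps onto $G/U$ with unipotent kernel, so $M_1$ and $T$ are connected. Also $N$ embeds in $T$. Put
$$G^\flat=(B^\times\times T)/\{(\rho(n,1),\bar n^{-1}):n\in N\},$$
and let $\G^\flat$ be the image of $\B^\times\times\mathcal T$. It is internal and dense, hence connected. We have divided by a central unipotent group. So $(\G^\flat)^\red$ is the product of $\prod GL_{n_\lambda}$ and a quotient $T_0$ of $T$, as required.

For $g=uh\in\G$, with $u\in\UU$ and $h\in\M$, let $\psi(g)$ be the class of $(\rho(u,h),\bar h)$. This is a well defined homomorphism, because $\rho(1,n)=1$ for $n\in\mathcal N$. If $g\in\G\cap U$, then $\psi(g)$ is the class of $(\rho(g,1),1)$, which is trivial only for $g=1$.
\end{proof}

\section{Relative logarithmic equations over non-closed fields}

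We return to $(\dagger)$ and the notation of Section 2. We first decide when the torsor can be killed algebraically. This needs no largeness assumption.

\begin{theorem}\label{kill}
The following are equivalent.
\begin{enumerate}
\item $\Ob_\D(L/K)$ is trivial.
\item $\G$ embeds $K$-definably in a connected, $K$-definable, $K$-full, $\D$-bounded group $\G'$ such that the class of $\PP$ in $H^1(K,(\G')^\red)$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). For each admissible $\chi$, choose a field witnessing admissibility. Choose also an irreducible representation of $\tilde S$ over $\mathbb Q$ with central character $\chi$, trivial on each $S_i$ with $\chi|_{\mu_i}=1$. Add to this list the adjoint representation of each $S_i$, with the field $F_i$. Call the resulting pairs $(V_j,F_j')$, and put $X=\G\times C\times\prod_jF'_j$. This set is $K$-full and $\D$-bounded.

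The homomorphism $\theta:\tilde S\to\Lambda=\prod_jGL(V_j)$ has kernel $\mu_0$, and $\theta(\mu)$ is central. Put
$$G_1=(\Lambda\times Z)/\{(\theta(z),\kappa(z)^{-1}):z\in\mu\}.$$
The rule $\kappa(s)y\mapsto(\theta(s),y)$ defines a homomorphism $\G^\red\to G_1$ with kernel $\kappa(\mu_0)=1$. The group $G_1$ is generated by the images of $\Lambda$ and $\G^\red$, so it is connected. Let $\G_1$ be the image of $\prod_jGL(V_j)(F'_j)\times\mathcal Z$. It is dense in $G_1$, and by \eqref{structure} it contains the image of $\pi\G$. The kernel of $G_1\to\prod_jPGL(V_j)$ is the Zariski closure of a central subgroup of $\G_1$.

By Theorem \ref{ado}, $\G$ embeds in the connected $X$-internal group $\G_2=\G_1\times\G^\flat$, and we have a surjection
$$q:\G_2^\red\to Q=\prod_jPGL(V_j)\times\prod_\lambda GL_{n_\lambda}$$
whose kernel lies in the Zariski closure of the image of the centre of $\G_2$. All this is defined over $\bar K$. By Lemma \ref{descent} we may replace $\G_2$ by a $K$-definable, $K$-full, $\D$-bounded copy, and the embedding of $\G$ is then $K$-definable. The image of $\G_2$ in $Q$ is $\prod PGL(V_j)(F'_j)\times\prod GL_{n_\lambda}(F_\lambda)$, which is $K$-definable and $K$-full. So $\G_2\to Q$ is $K$-definable, and by density $q$ is defined over $K$.

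The class of $\PP$ in $H^1(K,Q)$ is trivial. For the factors $PGL(V_j)$ this is because $\beta$ vanishes on the central characters of the $V_j$. For the other factors it is Hilbert's Theorem 90.

Let $G_2$ be an envelope of $\G_2$ over $K$. Let $Y$ be the Zariski closure in $G_2$ of the centre of $\G_2$, and let $\bar Y$ be its image in $\G_2^\red$. As $\ker q\subseteq\bar Y$, the class of $\PP$ in $H^1(K,\G_2^\red)$ comes from $H^1(K,\bar Y)$. The group $\bar Y(K^{\rm alg})$ is uniquely divisible modulo torsion, so the class comes from the finite group $\bar Y[n]$ for some $n$. The kernel of $Y\to\bar Y$ is a vector group, so $\Phi=Y[n]$ maps isomorphically onto $\bar Y[n]$. By Lemma \ref{env}(2), $\Phi\subseteq\G_2$, so its points are $K$-rational. Hence there is an embedding $\iota:\Phi\to\mathbb G_m^r$ over $K$. Put
$$G'=(G_2\times\mathbb G_m^r)/\{(z,\iota(z)^{-1}):z\in\Phi\},$$
and let $\G'$ be the image of $\G_2\times(C^\times)^r$. This group is connected, $K$-definable, $K$-full, $\D$-bounded and $X$-internal, and $\G$ embeds in it. The class of $\PP$ in $(\G')^\red=(\G_2^\red\times\mathbb G_m^r)/\Phi$ comes from $\Phi$, hence from $\mathbb G_m^r$. So it is trivial.

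\smallskip
(2)$\Rightarrow$(1). Let $G'$ be an envelope of $\G'$ over $K$, and let $G$ be the Zariski closure of $\G$ in it. Let $\tilde S'=\prod_jS'_j$ and $F'_j$ be the data attached to $\G'$ as in Section 2. Using a Levi subgroup, lift $\kappa$ to $\tilde\kappa:\tilde S\to G$. As $\tilde S$ is simply connected, the composite $\tilde S\to G\to(\G')^\red$ lifts to $f:\tilde S\to\tilde S'$.

Fix $j$ and an irreducible representation $V$ of $S'_j$ over $\mathbb Q$. It gives a homomorphism $G'\to PGL(V)$ over $K$ which sends $\G'$ into $PGL(V)(F'_j)$. Let $\hat G\subseteq GL(V)$ be the preimage of the image of $G$. The field $k=F'_j(K)=F'_j(\bar K)$ is algebraically closed, and $\G(\bar K)$ is dense in $G$. So the connected group $\hat G$ is defined over $k$, and the $\hat G$-module $V$ has a composition series over $k\subseteq K$. Let $W$ be one of its factors.

The image of $G$ in $PGL(W)$ is connected and irreducible, hence semisimple with trivial centre. So $G\to PGL(W)$ factors through $\tilde S/\mu$. Via $f$, the space $W$ is an irreducible representation of $\tilde S$. This representation is the unique lift of the projective one, so it is defined over $K$. We claim that its central character $\chi$ is admissible.

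By (2), the class of $\PP$ in $H^1(K,\hat G/\mathbb G_m)$ becomes trivial in $PGL(V)$. So it has trivial boundary in $\Br(K)$ and lifts to $\hat G$. Its image in $H^1(K,PGL(W))$ then lifts to $GL(W)$, so $\beta(\chi)=0$.

Next, suppose $\chi|_{\mu_i}\neq1$. Some coroot $\alpha^\vee$ of $S_i$ has two weights on $W$ which differ by an integer $e\neq0$. For $t\in F_i^\times$ we have $\kappa(\alpha^\vee(t))\in\pi\G$, so the image of this element lies in $PGL(W)(F'_j)$. Hence the eigenvalue ratio $t^e$ lies in $F'_j$, and so does $t$. Thus $F_i\subseteq F'_j$, and the claim follows.

Let $z\in\mu_0$. Then $f(z)$ acts trivially on every factor $W$. Having finite order, it acts trivially on $V$. As $j$ and $V$ were arbitrary, $f(z)=1$. So $\tilde\kappa(z)$ is a torsion element of the unipotent radical of $G'$. Hence $\tilde\kappa(z)=1$ and $\kappa(z)=1$.
\end{proof}

Recall from \cite{LS} that a relative D-group $(H,s)$ w.r.t. $\DD/\D$ is a $\D$-algebraic group $H$ with an integrable homomorphic section $s:H\to\tau_{\DD/\D}H$. Its logarithmic derivative is $\ell_sx=\nabla_\DD x\cdot s(x)^{-1}$. The nonempty fibres of $\ell_s$ are the left cosets of the group $(H,s)^\sharp$, which is $\D$-bounded and $\D$-dense in $H$.

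We say that $L$ is \emph{logarithmic} w.r.t. $\DD/\D$ if it is the Galois extension associated to some equation $\ell_sx=\alpha$ in the sense of \cite[\S5]{LS}. Since $L$ lies in a $\Pi$-closure of $K$, by \cite[Proposition 5.7]{LS} this means: $(H,s)$ and $\alpha$ are defined over $K$, the group $(H,s)^\sharp$ is $K$-full, and $L$ is generated by a solution.

\begin{definition}
$K$ is \emph{$\D$-large} if every finitely $\D$-generated $\D$-algebra over $K$ that has a $K$-algebra homomorphism to $K$ has one that commutes with $\D$.
\end{definition}

Every field is $\emptyset$-large, and every $\D$-closed field is $\D$-large. More generally, $K$ is $\D$-large if $(K,\D)$ is differentially large. Indeed, the twisted Taylor morphism of \cite[\S3]{LT} turns a homomorphism to $K$ into a $\D$-homomorphism to $K[[t_1,\dots,t_{|\D|}]]$, where the $i$-th derivation acts on coefficients and has $\partial/\partial t_i$ added to it. A differentially large field is existentially closed in this ring \cite[\S4]{LT}.

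\begin{lemma}\label{equation}
\
\begin{enumerate}
\item Let $K$ be $\D$-large. Suppose $\G$ is a $K$-definable subgroup of a connected, $K$-definable, $\D$-bounded group $\G'$, and that $\PP$ has trivial class in $(\G')^\red$. Then there are a connected relative D-group $(H,s)$ over $K$, with $(H,s)^\sharp$ $K$-definably isomorphic to $\G'$, and a generator $a\in H$ of $L$ such that $\ell_sa$ is a $K$-point.
\item If $L$ is logarithmic, then it is so on a connected relative D-group, and condition (2) of Theorem \ref{kill} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[Theorem 4.6]{LS} we may write $\G'=(H,s)^\sharp$ with $H$ connected. By Fact \ref{embed} for $(\U,\D)$, we may take $H$ to be a Zariski dense $\D$-subgroup of an algebraic group $G$ over $K$. Then $G$ is an envelope of $\G'$, so there is a $K$-definable equivariant map $j:\PP\to G$. It is injective, so $b=j(c)$ generates $L$.

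The coset $Y=bH=j(\PP)H$ is $\D$-closed and invariant under $\Aut_\Pi(\U/K)$. Let $Y_k$ and $H_k$ be the Zariski closures of the images of $Y$ and $H$ in the $k$-th $\D$-prolongation of $G$. They are defined over $K$, each $Y_k$ is a coset of $H_k$, and $Y_0=G$. The fibre of $Y_{k+1}\to Y_k$ over a $K$-point is a torsor for the unipotent group $\ker(H_{k+1}\to H_k)$, so it has a $K$-point. Thus $1\in Y_0$ lifts to a compatible sequence of $K$-points of the $Y_k$.

Let $O\subseteq G$ be an affine open neighbourhood of $1$ over $K$. This sequence is a $K$-algebra homomorphism from the $\D$-coordinate ring of $Y\cap O$ to $K$. By $\D$-largeness there is $y\in Y(K)$. Then $a=y^{-1}b$ lies in $H$ and generates $L$. Its conjugates over $K$ lie in $a\G\subseteq a(H,s)^\sharp$. So $\ell_sa$ is fixed by $\Aut_\Pi(\U/K)$ and is a $K$-point.

(2) Let $a$ be a generating solution of an equation on $(H,s)$. By \cite[Proposition 5.8]{LS} we may identify $\G$ with a subgroup of $(H,s)^\sharp$, and $\PP$ with $a\G$. As $\G$ is connected, it lies in the identity component $H^0$. By density and $K$-fullness, the component of $a$ contains a $K$-point $h$. Then $h^{-1}a\in H^0$ generates $L$, and $\ell_s(h^{-1}a)$ is a $K$-point as in (1). An envelope of the $\D$-group $H^0$ is also one of $\G'=(H,s)^\sharp\cap H^0$. So $\G'$ is connected, and the map $x\mapsto h^{-1}x$ shows that the class of $\PP$ is trivial.
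\end{proof}

Theorem \ref{kill} and Lemma \ref{equation} together give our main result.

\begin{theorem}\label{main}
Suppose $K^\Pi$ is algebraically closed. Let $L$ be a generalized strongly normal extension of $K$, with $K$ relatively algebraically closed in $L$, such that $\D$ bounds the $\Pi$-type of the Galois group. If $K$ is $\D$-large, the following are equivalent.
\begin{enumerate}
\item $L$ is the Galois extension associated to a logarithmic equation on some relative D-group w.r.t. $\DD/\D$ defined over $K$.
\item The same holds with a connected relative D-group.
\item $\Ob_\D(L/K)$ is trivial.
\end{enumerate}
The implications (1)$\Leftrightarrow$(2)$\Rightarrow$(3) do not require $\D$-largeness.
\end{theorem}

A $\D$-closed field is $\D$-large and algebraically closed, and if $\D$ bounds the $\Pi$-type of $X$ then it bounds that of the Galois group of any $X$-strongly normal extension. So Theorem \ref{main} and Lemma \ref{vanish}(1) contain \cite[Theorem 5.11]{LS}. In the next two cases nothing is left of the closedness assumption on $K$, except on its constants.

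\begin{corollary}\label{findim}
Suppose $K^\Pi$ is algebraically closed. Every regular generalized strongly normal extension of $K$ of finite transcendence degree is the Galois extension of a logarithmic equation on a connected algebraic D-group over $K$.
\end{corollary}
\begin{proof}
Take $\D=\emptyset$. The fields $F_i$ are finite-dimensional, so they equal $C$. Apply Lemma \ref{vanish}(2) and Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{landesman}
Every regular $\U^\DD$-strongly normal extension of $K$ is the Galois extension of a logarithmic equation on $(G',s_0)$, for some connected algebraic group $G'$ over $K^\DD$ with its zero section $s_0$.
\end{corollary}
\begin{proof}
By definition $\U^\DD$ is $K$-full, and it is $\D$-bounded. So $(\dagger)$ holds. A connected $K$-definable group in $\dcl(K\cup\U^\DD)$ is $K$-definably isomorphic to a $\D$-algebraic group in $\U^\DD$ over $K^\DD$ \cite[Example 2.6]{LS}. So it has an envelope $G$ over $K^\DD$ and lies in $G(\U^\DD)$.

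Applied to $\G$, this shows that the eigenvalues of $\pi\G$ on $\Lie\G^\red$ lie in $\U^\DD$. Hence $F_i\subseteq\U^\DD$ for all $i$, and the obstruction is trivial. In the proof of Theorem \ref{kill} we may use $\U^\DD$ as the witness for every admissible character. Then $\G'$ is $\U^\DD$-internal. By Lemma \ref{descent} and the previous paragraph, we may assume $\G'\subseteq G'(\U^\DD)=(G',s_0)^\sharp$ for an envelope $G'$ over $K^\DD$. There is a $K$-definable equivariant map $j:\PP\to G'$. Then $j(c)$ generates $L$, and $\ell_{s_0}j(c)$ is a $K$-point.
\end{proof}

In \cite{LP1,LM}, $K$-fullness of $X$ is replaced by the weaker condition $K\la X\ra_\Pi\cap L=K$, both for strongly normal extensions and for $X=(H,s)^\sharp$. We call this the \emph{wide sense}. There a much shorter argument, by Weil restriction, is available. It destroys $K$-fullness, which is the condition used in \cite{LS} to ensure that the equation determines its Galois extension.

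\begin{proposition}\label{weak}
Let $K$ be $\D$-large, with arbitrary constants. Every regular generalized strongly normal extension of $K$ in the wide sense, with $\D$-bounded Galois group, is logarithmic in the wide sense.
\end{proposition}
\begin{proof}
The connected group $\G$ and the torsor $\PP$ exist in this setting \cite[\S2]{LP1}, and the proof of Lemma \ref{equation}(1) applies to them unchanged. Let $G$ be an envelope of $\G$, and let $K'/K$ be a finite Galois extension, of degree $d$, that kills the class of $\PP$ in $G$. The Weil restriction $G'=R_{K'/K}G$ becomes $G^d$ over $K'$, and its subgroup $\G'$ corresponding to $\G^d$ is $K$-definable. Embed $\G$ diagonally. By Shapiro's lemma the class of $\PP$ in $G'$ is trivial, so Lemma \ref{equation}(1) applies. Finally, $L$ is regular over $K$ and independent from $\G$ over $K$, so $L\cap K\la\G'\ra_\Pi\subseteq L\cap K'\la\G\ra_\Pi=K$.
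\end{proof}

\section{Examples}

We use the following consequence of \cite[Lemma 2.2]{LP1}.
\begin{itemize}
\item[$(*)$] If $Y$ is $K$-definable and $K'\cap\dcl(K\cup Y)=K$, then the type over $K$ of any tuple from $Y$ has a unique extension to $K'$. By compactness, if $Y$ is $K$-full then $Y(\overline{K'})=Y(K)$.
\end{itemize}

Let $K_0$ be $\Pi$-closed, and let $\G\subseteq GL_n$ be a connected $K_0$-definable group of $\Pi$-type less than $m$. Following \cite[\S4]{Pi}, let $a$ be a matrix of $\Pi$-indeterminates, put $L=K_0\la a\ra_\Pi$, and let $K$ be generated over $K_0$ by a code for $a\G$. Every element of $L\setminus K_0$ is $\Pi$-transcendental over $K_0$. So $(*)$ gives $Y(\bar L)=Y(K_0)$ for every $K_0$-definable $Y$ of $\Pi$-type less than $m$. It also shows that $ag$ has the same type as $a$ over $K_0$, and hence over $K$, for all $g\in\G$. Thus $L/K$ is $\G$-strongly normal with group $\G$ and torsor $a\G$. We call it the \emph{generic $\G$-extension}.

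\begin{lemma}\label{large}
Suppose $\DD=\{D\}$. Under $(\dagger)$ there is a $\D$-large $\Pi$-field $K^*\supseteq K$ such that $\Br(K)\to\Br(K^*)$ is injective and $K^*\la c\ra_\Pi/K^*$ satisfies $(\dagger)$, with the same group and torsor.
\end{lemma}
\begin{proof}
Let $K'=K((t_1))\cdots((t_{|\D|}))$, with the $\D$-structure described before Lemma \ref{equation}. Choose a transcendence basis $(x_i)$ of $K'$ over $K$, and let $K^+$ be obtained by adjoining new indeterminates $D^kx_i$ for $k\geq1$. Then $D$ extends to $K^+$, and each $\d\in\D$ extends by $\d(D^kx_i)=D^k(\d x_i)$. The commutators vanish on $K$ and on a transcendence basis, so $K^+$ is a $\Pi$-field. Passing to Laurent series or to a purely transcendental extension is injective on Brauer groups.

An element $y\in K^+\setminus K$ is transcendental over $K$, so the order of $D^ny$ in the $x_i$ tends to infinity with $n$. Each $K'(D^jx_i:j\leq k)$ is a $\D$-field. Hence $K\la y\ra_\Pi$ is not finitely $\D$-generated over $K$.

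Iterate $K\mapsto K^+$ along $\omega_1$, taking unions at limits, and let $K^*$ be the union. The last property passes to all $y\in K^*\setminus K$, so $(*)$ applies to $\G\times\PP\times C$. A finitely $\D$-generated algebra over $K^*$, together with a homomorphism to $K^*$, is given by countably many elements of $K^*$. It is therefore defined at some stage, and the twisted Taylor morphism gives a $\D$-point at the next stage.
\end{proof}

In the next three examples $\Pi=\{\d_1,\d_2\}$, and $\W=\{u:\d_1u=\d_2^2u\}$ is the group of solutions of the heat equation. First we give an infinite-dimensional extension which is logarithmic although the criterion of \cite{LM} fails.

\begin{example}\label{so3}
Let $\D=\{\d_2\}$ and $\G=\W^3\rtimes SO_3(C)$, embedded in $GL_4$ as affine maps. Let $L/K$ be the generic $\G$-extension. Here $\tilde S=SL_2$. We check that $\beta(\chi)\neq0$ for the nontrivial character $\chi$.

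The diagonal four-group $\Gamma\subset SO_3(C)$ acts on the four columns of $a$ by its four characters. Let $x,y$ be entries of $a$ belonging to two different nontrivial characters. Then $L^\Gamma\supseteq K$ is purely transcendental over $K_0$. A basis consists of $x^2$, $y^2$, and the remaining entries and derivatives, each divided by one of $1,x,y,xy$. Over $L^\Gamma$ the torsor $a\G$ is induced from $a\Gamma$, and $\Gamma$ lifts to the quaternion group in $SL_2$. So $\beta(\chi)$ restricts to the quaternion algebra $(x^2,y^2)$, which is not split.

Over $K^*$ we still have $\beta(\chi)\neq0$, so the extension does not come from a logarithmic equation on its Galois group. It is logarithmic by Theorem \ref{main} and Lemma \ref{vanish}.
\end{example}

\begin{example}[{\it A nontrivial obstruction}]\label{brauer}
Let $F_i=\U^{\d_i}$. Let $\G\subset GL_4$ be the image of $SL_2(F_1)\times SL_2(F_2)$, acting on $2\times2$ matrices by $(g,h)v=gvh^{-1}$. It is $\D$-bounded for $\D=\{\d_1+\d_2\}$. Let $L/K$ be the generic $\G$-extension. Here $\mu=\{\pm1\}^2$, with coordinate characters $\chi_1,\chi_2$, and $\ker\kappa$ is the diagonal.

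The diagonal copy of the quaternion group gives a four-group $\Gamma\subset\G$, which acts by its four characters in the basis of quaternion units. As in Example \ref{so3}, $\beta(\chi_1)$ and $\beta(\chi_2)$ are nonzero. No nonzero $\U$-linear combination of $\d_1,\d_2$ kills both $F_1$ and $F_2$. So the only definable field containing both is $\U$, and $\chi_1\chi_2$ is not admissible either.

Thus the obstruction has order $2$ for every $\D$ that bounds $\G$, and $L/K$ is not logarithmic for any $\DD/\D$. The same holds over the $\D$-large field $K^*$.
\end{example}

\begin{example}[{\it Algebraic closedness does not suffice}]\label{heat}
Let $\G=\W\rtimes C^\times\subset GL_2$, and let $L/K$ be the generic $\G$-extension. Let $K\subseteq K'\subseteq\bar L$ be any $\Pi$-field over which $a\G$ remains a complete type; for instance, $K'=K^{\rm alg}$. The obstruction is trivial, as $\G$ is solvable. We claim that $K'\la a\ra_\Pi/K'$ is nevertheless not logarithmic for any $\DD/\D$.

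Suppose it is, on a connected $(H,s)$ with generating solution $b$. Then $\G\subseteq\G'=(H,s)^\sharp$, and the conjugates of $b$ form the coset $b\G$. Since $\G$ is infinite-dimensional, $\D=\{\d\}$ is a singleton, and $\g'=\Lie\G'$ has $\Pi$-type $1$.

Let $G'$ be an envelope of $\G'$, let $A$ be the span of $\Ad G'$, with radical $J$, and put $\A=\{x\in A:x\g'\subseteq\g'\}$. By Lemma \ref{ring}(1), $\A/(\A\cap J)=\prod M_{n_\lambda}(F_\lambda)$. Refining the filtration $\g'\cap J^k\Lie G'$, we obtain a finite filtration of $\g'$ by definable $\A$-modules in which each layer is a module over a single $M_{n_\lambda}(F_\lambda)$. Since $\W^\red$ is trivial, the closure of $\W$ in $G'$ is a vector group, and $\log$ embeds $\W$ in $\g'$ equivariantly for $C^\times$. So there is a nonzero equivariant homomorphism $\phi$ from $\W$ to some layer. Let $\lambda$ be the index of that layer.

We show that $F_\lambda=C$. By $\Pi$-type, $F_\lambda\neq\U$. Suppose $F_\lambda=\U^\partial$, with $\partial$ a nonzero $\U$-linear combination of $\d_1,\d_2$. By typical dimension, the layer is finite-dimensional over $F_\lambda$. So there is a nonzero definable homomorphism $\W\to\U^\partial$. Using the heat equation we can write it as $P(\d_2)$, with $P\neq0$. On $\W$, the operator $\partial P(\d_2)$ reduces to an operator in $\d_2$ of order greater than that of $P$. No nonzero operator in $\d_2$ vanishes on $\W$, a contradiction.

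We obtain a definable homomorphism $r:\G'\to GL_{n_\lambda}(C)$, which we may take $K'$-definable by Lemma \ref{descent}. It is nontrivial on $\G$, since $2\in C^\times$ acts on $\phi(\W)$ as multiplication by $2$. The $\D$-closure of its graph is a connected subgroup of $H\times GL_{n_\lambda}(\U^\d)$. This subgroup projects birationally, hence isomorphically, onto $H$, because $K'\la h\ra_\Pi=K'\la h\ra_\D$ for $h\in\G'$. So $r$ extends to a homomorphism $H\to GL_{n_\lambda}(\U^\d)$ over $K'$. The entries of $r(b)$ lie in $\U^\d\cap\bar L\subseteq K_0$. Hence $r(b)=r(bg)=r(b)r(g)$ for all $g\in\G$, a contradiction.

The extension is not logarithmic in the wide sense either. Otherwise $a\G$ would remain complete over $K'\la(H,s)^\sharp(\bar L)\ra_\Pi$. Over that field $(H,s)^\sharp$ is full, and we have just excluded this case.
\end{example}

Finally, regularity cannot be dropped from Corollary \ref{findim}.

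\begin{example}
Let $m=1$, $K=\mathbb C(x)$ and $L=K(\sqrt x,\wp(\sqrt x),\wp'(\sqrt x))$, where $\wp$ belongs to an elliptic curve $E$ over $\mathbb C$. This is a strongly normal extension with group $\G=E(C)\rtimes\{\pm1\}$. Suppose it is logarithmic on an algebraic D-group $(H,s)$, with generating solution $a$. Every component of $H$ has a $K$-point and so is defined over $K$. Thus $a\G$ lies in one component, and $\G\subseteq H^0$. The embedding $E(C)\to H^0$ is algebraic, since its source consists of constants. An abelian subvariety of a connected algebraic group is central, whereas $E(C)$ is not central in $\G$. So $L/K$ is not logarithmic.
\end{example}

\end{document}
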